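\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title{\sc Optimal Measurement Design for Sparse Recovery on Random Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer chooses how to measure a vector with $n$ coordinates and how to reconstruct it. Coordinate $i$ is active with probability $p_i$, independently of the others, and the active values are arbitrary. We determine the optimal number of measurements up to $o(n)$, over all continuous measurement maps and all decoders. It is $\sum_i 2p_i/(1+p_i)$ for nonnegative signals and $\sum_i p_i(2-p_i)$ for signed signals. In the nonnegative case, the optimum is attained by linear programming with a Vandermonde matrix whose columns are sorted by prior probability. In particular, the best Donoho--Tanner weak phase transition over all matrices is $1/(2-\delta)$ at undersampling ratio $\delta$. In the signed case our optimal design is nonlinear, and the formula bounds the performance of basis pursuit with every matrix. Both lower bounds survive any fixed relative reconstruction error below one.

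\medskip
\noindent\textbf{Classification MSC:} 94A12, 52B05, 05E45.
\end{abstract}

\section{Introduction}

Many measurement problems involve a long list of unknown quantities, most of which are zero. A designer who wants to learn them cheaply has two instruments: she can choose what to measure, and she can choose how to reconstruct the unknowns from the readings. Consider a laboratory that tests samples for a contaminant. It can mix the samples into a few pools and then infer each concentration from the pooled results. It often knows in advance which samples are most at risk, but not how large the concentrations will be.

For the standard decoder, linear programming, the benchmark is the \emph{weak phase transition} of \citet{dt05a} and \citet{donoho}. This curve gives the number of Gaussian measurements needed to recover a signal with a typical support. The same curve has been found for many other random and deterministic matrices \citep{blm,mjgd}. It lies well short of the information-theoretic limit \citep{wv}. How far can it be moved by designing the measurements? For recovery of \emph{every} nonnegative signal of a given sparsity, the best matrices are known \citep{dt05b,fuchs}. For typical supports, to our knowledge, the optimal curve has not been determined, nor has the optimal way to use unequal prior probabilities.

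This paper answers both questions for nonnegative signals. We do so within a larger class of designs, in which the measurement map is any continuous function and the decoder is unrestricted. A design succeeds on a support if it recovers all signals carried by that support. Within this class we also solve the problem for signed signals.

Proposition \ref{prop-design} evaluates two designs. One uses the moment curve and applies to nonnegative signals. The other uses neighborly centrally symmetric spheres and applies to signed signals. Proposition \ref{prop-bound}, the main step, bounds the success probability of every design at every sample size. Theorem \ref{th-main} shows that the two propositions match: the optimal number of measurements is
\[
\sum_{i=1}^n\frac{2p_i}{1+p_i}\quad\text{for nonnegative signals},\qquad
\sum_{i=1}^n p_i(2-p_i)\quad\text{for signed signals},
\]
up to $O(n^{2/3}\sqrt{\ln n})$, uniformly in the prior. For nonnegative signals, neither nonlinear measurements nor unlimited computation improve on linear programming to first order.

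We then compare optimal and Gaussian designs. Corollary \ref{cor-curve} gives the optimal phase transition, and Corollary \ref{cor-window} gives the exact shape of the transition window. Propositions \ref{prop-approx} and \ref{prop-factor} treat approximate recovery and correlated supports. We do not determine the best \emph{linear} design for signed signals. For that problem our result is only a lower bound on the number of measurements.

\subsection{Related Literature}

\subsubsection*{Phase transitions}

The weak threshold for random projections of the simplex goes back to \citet{vs}. \citet{dt05a,dt09} and \citet{donoho} developed its connection with sparse recovery, and \citet{stojnic} derived the thresholds by another route. \citet{kxah} analyze weighted $\ell_1$ minimization under unequal prior probabilities. These papers fix a random matrix ensemble, whereas we optimize over the measurements.

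\citet{wv} optimize over both instruments, and show that about $pn$ measurements suffice when all $p_i=p$. Their criterion allows failure on a small set of amplitudes, on every support. Ours requires success for all amplitudes on most supports. This is the guarantee that linear programming provides, and Theorem \ref{th-main} gives its exact cost.

\subsubsection*{Face numbers and embeddings}

The closest earlier work is that of \citet{dt05b}, who identify recoverable supports with faces of a polytope and use cyclic polytopes for worst-case recovery. Our nonnegative design is their matrix, with sorted columns. When the $p_i$ are equal, the signal is nonnegative and the decoder is a linear program, its optimality can also be deduced from the Upper Bound Theorem of \citet{mcmullen}. That theorem counts faces by size alone and concerns convex polytopes, so it does not cover unequal probabilities or general designs.

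Our lower bound combines several known ideas. Bounding face numbers through quotients of the face ring is due to \citet{stanley}. The obstruction to injectivity is that of \citet{vk}, and \citet{dhm} use Borsuk's theorem to bound continuous encoders. Proving that a quadratic expression is nonzero by differentiating it in characteristic two is the method of \citet{pp}. The reduction to boundaries of simplices follows \citet{kx}, and \citet{ahopp} study this method on the moment curve. With one block, Lemma \ref{lem-vk} is a form of the statement behind the Gr\"unbaum--Kalai--Sarkaria inequality, which \citet{adiprasito} proved for piecewise linear embeddings. \citet{knn} conjectured an analogue for balanced complexes. We need a version for continuous maps and arbitrary blocks, and we prove it directly.

Section \ref{sec-model} sets out the model and Section \ref{sec-app} describes two applications. Section \ref{sec-analysis} derives the optimal number of measurements. Section \ref{sec-gains} measures the gains from design, Section \ref{sec-ext} gives extensions, and Section \ref{sec-con} lists open questions. Proofs are collected in the Appendix.

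\section{Model}\label{sec-model}

\subsection{Setup}

Let $\mathcal N=\{1,\dots,n\}$. A signal is a vector $x\in\mathcal X$, where $\mathcal X=\R^n_+$ in the \emph{nonnegative case} and $\mathcal X=\R^n$ in the \emph{signed case}. Let $V=\mathcal N\times\{+\}$ or $V=\mathcal N\times\{+,-\}$ accordingly. The \emph{pattern} of $x$ is
\[
S(x)=\{(i,\operatorname{sgn}x_i):x_i\neq0\}\subseteq V .
\]
For a pattern $S$, let $C(S)=\{x\in\mathcal X:S(x)\subseteq S\}$.

Nature draws a pattern $S$. Coordinate $i$ is active with probability $p_i\in(0,1)$, independently across $i$. In the signed case, active coordinates receive independent fair signs. We label the coordinates so that
\begin{equation}\label{eq-sort}
p_1\le p_2\le\dots\le p_n .
\end{equation}

A \emph{design} with $m$ measurements is a continuous map $f:\mathcal X\to\R^m$ together with an arbitrary map $g:\R^m\to\R^n$. It \emph{recovers} $S$ if $g(f(x))=x$ for all $x\in C(S)$. The set $\Delta(f,g)$ of recovered patterns is closed under taking subsets, so it is a simplicial complex. The designer solves
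\begin{equation}\label{eq-prob}
P^*(m)=\max_{f,g}\ \Pr\bigl(S\in\Delta(f,g)\bigr).
\end{equation}
The maximum exists because there are finitely many complexes, and it is nondecreasing in $m$. Randomizing over designs cannot raise it.

The usual notion of weak recovery is a special case. Given a matrix $A$ and positive weights $w_i$, \emph{basis pursuit} minimizes $\|x\|_w=\sum_iw_i|x_i|$ over $x\in\mathcal X$, subject to $Ax$ matching the readings.

\begin{remark}\label{rmk-lp}
If $x$ is the unique solution of basis pursuit for its own readings, then so is every $x'\in C(S(x))$. Hence, for every $m\times n$ matrix, all weights and every distribution of amplitudes, basis pursuit succeeds with probability at most $P^*(m)$.
\end{remark}

\subsection{Notations}

We treat the two cases together through three functions:
\[
\begin{array}{l|ccc}
 & \rho(p) & \tau(p) & H(z)\\ \hline
\text{nonnegative} & 2p/(1+p) & p & 1/(1-z)\\
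\text{signed} & p(2-p) & p/(2-p) & (1+z)/(1-z)
\end{array}
\]
For integers $0\le 2k<N$, the power series $h_{N,k}(z)=H(z)^N(1-z)^{2k}$ has nonnegative coefficients. Let $G(N,k,p)$ be the random variable with generating function
\begin{equation}\label{eq-G}
\mathbb E\,z^{G(N,k,p)}=\frac{h_{N,k}(\tau z)}{h_{N,k}(\tau)},\qquad \tau=\tau(p).
\end{equation}
In the nonnegative case, $G$ counts the successes before the $(N-2k)$-th failure in independent trials with success probability $p$.

A \emph{block structure} is a partition of $\mathcal N$ into intervals $\mathcal N_1,\dots,\mathcal N_s$, together with integers $k_1,\dots,k_s\ge0$. We write $n_c=|\mathcal N_c|$, $\bk=(k_1,\dots,k_s)$ and $K=\sum_ck_c$. The smallest and largest probabilities in block $c$ are $\underline p_c$ and $\overline p_c$, and $V_c$ is the part of $V$ lying over $\mathcal N_c$.

\section{Real-world applications}\label{sec-app}

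The following settings illustrate the two cases. Both are idealized, since our readings are free of noise.

\subsection{Nonnegative signals: pooled assays}
\begin{itemize}
\item \textbf{Signal ($x_i$):} The concentration of a contaminant in sample $i$.
\item \textbf{Prior ($p_i$):} The risk that sample $i$ is contaminated, given its origin.
\item \textbf{Instruments:} The amount of each sample in each pool, and the reconstruction rule.
\item \textbf{Why all amplitudes?} Incidence rates can be estimated from past records, while the size of a particular spill is hard to predict.
\end{itemize}

\subsection{Signed signals: fault detection}
\begin{itemize}
\item \textbf{Signal ($x_i$):} The deviation of component $i$ from its nominal value.
\item \textbf{Prior ($p_i$):} The failure rate of component $i$.
\item \textbf{Instruments:} A bank of sensors with continuous, possibly nonlinear, responses, and a diagnostic rule.
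\item \textbf{Why all amplitudes?} A large fault should not conceal a small one.
\end{itemize}

\section{Analysis}\label{sec-analysis}

We approach problem \eqref{eq-prob} from both sides. We first evaluate two designs and then bound all designs. The variable $G$ governs both calculations.

\subsection{Two designs}

Let $M_m$ be the $m\times n$ \emph{moment matrix}, whose $i$-th column is $(1,i,\dots,i^{m-1})^T$. For signed signals we use the following result of \citet{nz}. The case $k=1$ is a cycle of length $2N$.

\begin{fact}\label{fact-nz}
For $k\ge1$ and $N\ge2k$, there is a simplicial sphere of dimension $2k-1$ whose faces are signed patterns on $N$ coordinates, and which contains every signed pattern of size at most $k$.
\end{fact}

\begin{proposition}\label{prop-design}
Fix a block structure with all $k_c\ge1$, and let
\[
\pi=\prod_{c:\,2k_c<n_c}\Pr\bigl(G(n_c,k_c,\overline p_c)\le k_c\bigr).
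\]

(a) In the nonnegative case, let $m\ge2K+1$. With probability at least $\pi$, every $x\in C(S)$ is the only nonnegative solution $x'$ of $M_mx'=M_mx$.

(b) In the signed case, $P^*(2K)\ge\pi$.
\end{proposition}

Part (a) has a simple explanation. Two measurements pay for a pair of adjacent coordinates. A pair opened for an active coordinate also covers its neighbor, which is itself active with probability about $p$. Each pair therefore covers about $1+p$ active coordinates on average, and the cost per coordinate is $2p/(1+p)$.

\subsection{A bound for all designs}

Let $\F=\F_2(t_v:v\in V)$ be the field of rational functions in independent variables $t_v$ over the field with two elements. The \emph{face ring} $\F[\Delta]$ of a complex $\Delta$ of patterns is the quotient of $\F[z_v:v\in V]$ by the monomials whose support is not in $\Delta$. Given a block structure, we grade it by the degrees in the $s$ groups of variables $V_1,\dots,V_s$. Let $\Theta$ consist of the $2K$ linear forms
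\[
\theta_{c,e}=\sum_{v\in V_c}t_v^{\,e}z_v,\qquad 1\le c\le s,\quad 0\le e<2k_c .
\]

\begin{lemma}\label{lem-vk}
Suppose $K\ge1$ and $\F[\Delta]/(\Theta)$ is nonzero in degree $\bk$. Then for every continuous $f:\mathcal X\to\R^{2K-1}$ there are signals $x,x'$ with patterns in $\Delta$ such that
\[
f(x)=f(x')\qquad\text{and}\qquad\|x-x'\|_1=\|x\|_1+\|x'\|_1=1 .
\]
\end{lemma}

No decoder can recover both $x$ and $x'$. A design with fewer than $2K$ measurements must therefore have a face ring whose quotient vanishes in degree $\bk$. The success probability is a normalized value of the Hilbert series of this ring, which leads to the following bound.

\begin{proposition}\label{prop-bound}
Fix a block structure with $2k_c<n_c$ for all $c$. In both cases, if $m<2K$, then
\[
P^*(m)\le1-\prod_{c=1}^s\Pr\bigl(G(n_c,k_c,\underline p_c)\ge k_c\bigr).
\]
\end{proposition}

The designer is free to mix all blocks in every measurement. Proposition \ref{prop-bound} says that the requirements of the blocks nevertheless add up.

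\subsection{The optimal number of measurements}

It remains to locate the value of $k$ at which $G(N,k,p)$ crosses $k$.

\begin{lemma}\label{lem-tail}
Let $0<2k<N$ and $u=N\rho(p)-2k$. If $u\ge0$, then $\Pr(G(N,k,p)\le k)\le e^{-u^2/(2N)}$. If $u\le0$, then $\Pr(G(N,k,p)\ge k)\le e^{-u^2/(2N)}$.
\end{lemma}

\begin{theorem}\label{th-main}
Let $n\ge3$, $R=\sum_{i=1}^n\rho(p_i)$ and $E_n=12\,n^{2/3}\sqrt{\ln n}$.

(a) If $m\ge R+E_n$, then $P^*(m)\ge1-1/n$. In the nonnegative case, basis pursuit with the matrix $M_m$ achieves this probability.

(b) If $m\le R-E_n$, then $P^*(m)\le1/n$.
\end{theorem}

Theorem \ref{th-main} assigns each coordinate a price $\rho(p_i)$ that depends only on its own probability. An active coordinate costs about two measurements if its activity was unlikely, and about one if it was almost certain. In the nonnegative case the optimal design uses the prior only through the ranking \eqref{eq-sort}.

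\begin{example}\label{ex-1}
Consider the nonnegative case. Let $p_i=0.5$ for one tenth of the coordinates and $p_i=0.01$ for the rest, so that about $0.059n$ coordinates are active. Recovering every support of that size takes about $0.118n$ measurements. If all probabilities equalled $0.059$, the optimum would be about $0.111n$. Under the actual prior it is about $0.084n$.
\end{example}

\section{The gains from design}\label{sec-gains}

The function $\rho$ is strictly concave. For a given expected sparsity, a mean-preserving spread of the $p_i$ therefore lowers $R$, as in Example \ref{ex-1}. We now turn to the least favorable prior, under which all coordinates are alike. This is the setting of the Donoho--Tanner diagram.

\begin{corollary}\label{cor-curve}
Let $S$ be uniform among the patterns of size $j$. Let $n\to\infty$ with $m/n\to\delta\in(0,1)$ and $j/m\to\gamma\in(0,1)$. The optimal success probability tends to $1$ if $\gamma<\gamma^*(\delta)$ and to $0$ if $\gamma>\gamma^*(\delta)$, where
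\[
\gamma^*(\delta)=\frac1{2-\delta}\quad\text{(nonnegative)},\qquad
\gamma^*(\delta)=\frac1{1+\sqrt{1-\delta}}\quad\text{(signed)}.
\]
The first curve is the best weak phase transition of nonnegative basis pursuit over all matrices. The second is an upper bound on that of signed basis pursuit.
\end{corollary}

At $\delta=1/2$, the optimal nonnegative design recovers $2/3$ of an active coordinate per measurement, against about $0.56$ for Gaussian matrices. As $\delta\to0$, the Gaussian curves behave like $1/(2\ln(1/\delta))$ \citep{dt09}, while both optimal curves tend to $1/2$.

With a single block, Propositions \ref{prop-design} and \ref{prop-bound} also agree to second order.

\begin{corollary}\label{cor-window}
Let $p_i=p$ for all $i$, with $p$ fixed, and let $m=n\rho(p)+y\sqrt n+o(\sqrt n)$. Then $P^*(m)\to\Pr(\sigma\xi\le y)$, where $\xi$ is standard normal and
\[
\sigma^2=\frac{4p(1-p)}{(1+p)^3}\quad\text{(nonnegative)},\qquad
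\sigma^2=2p(2-p)(1-p)^2\quad\text{(signed)}.
\]
In the nonnegative case, basis pursuit with $M_m$ attains this limit.
\end{corollary}

\section{Extensions}\label{sec-ext}

\subsection{Approximate recovery}

Fix $\eta\in[0,1)$. Say that a design \emph{approximates} $S$ if $\|g(f(x))-x\|_1\le\eta\|x\|_1$ for all $x\in C(S)$.

\begin{proposition}\label{prop-approx}
Proposition \ref{prop-bound}, Theorem \ref{th-main} and Corollaries \ref{cor-curve} and \ref{cor-window} remain true when recovery is replaced by approximation.
\end{proposition}

The restriction on $\eta$ cannot be relaxed, since the decoder $g=0$ achieves $\eta=1$ without any measurement.

\subsection{A common risk factor}

Suppose that Nature first draws a state $\omega$, which the designer does not observe. Given $\omega$, the coordinates are independent, with probabilities $p_1(\omega)\le\dots\le p_n(\omega)$. The state thus changes the level of risk but preserves the ranking. Let $R(\omega)=\sum_i\rho(p_i(\omega))$.

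\begin{proposition}\label{prop-factor}
In the nonnegative case with $n\ge3$, basis pursuit with $M_m$ succeeds with probability at least $\Pr(R(\omega)\le m-E_n)-1/n$. No design succeeds with probability above $\Pr(R(\omega)<m+E_n)+1/n$.
\end{proposition}

\section{Concluding remarks}\label{sec-con}

We have determined, to first order, how many continuous measurements are needed to recover all signals on a random support with independent coordinates. For nonnegative signals the optimum is reached by one explicit matrix and a linear program, so the result also identifies the best weak phase transition over all matrices.

Three questions remain open. The first is the best linear design for signed signals, since the spheres of Fact \ref{fact-nz} need not be boundaries of centrally symmetric polytopes. The second concerns noise. The moment matrix is badly conditioned, and we do not know the optimal count under a bound on noise amplification. The third is the case of dependent supports without a common ranking, such as those produced by contagion on a network.

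\newpage
\appendix
\begin{center}{\bf\Large Appendix: Proofs}\end{center}

\begin{pf}{Remark \ref{rmk-lp}}
By homogeneity we may scale $x'$ so that $x-x'\in C(S(x))$. Then $\|x\|_w=\|x'\|_w+\|x-x'\|_w$. Suppose $\tilde x\in\mathcal X$ satisfies $A\tilde x=Ax'$ and $\|\tilde x\|_w\le\|x'\|_w$. The vector $\tilde x+(x-x')$ lies in $\mathcal X$, has the same readings as $x$, and has norm at most $\|x\|_w$. It therefore equals $x$, so $\tilde x=x'$.
\end{pf}

We use two observations repeatedly. Let $\Delta$ be a complex of patterns. First, $\Pr(S\in\Delta)$ is nonincreasing in each $p_i$, because lowering $p_i$ amounts to deleting active coordinates at random. Second, suppose that the probabilities are constant on each block, and let $\tau_c$ be the value of $\tau$ on block $c$. The Hilbert series of the face ring is
\[
\operatorname{Hilb}_\Delta(y_1,\dots,y_s)=\sum_{T\in\Delta}\prod_c\Bigl(\frac{y_c}{1-y_c}\Bigr)^{|T\cap V_c|}.
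\]
In both cases $1/H(\tau)=1-p$. The ratio $\tau/(1-\tau)$ equals $p/(1-p)$ in the nonnegative case and $(p/2)/(1-p)$ in the signed case. Hence
\begin{equation}\label{eq-hilb}
\Pr(S\in\Delta)=\frac{\operatorname{Hilb}_\Delta(\tau_1,\dots,\tau_s)}{\prod_cH(\tau_c)^{n_c}} .
\end{equation}

\begin{pf}{Proposition \ref{prop-design}}
By monotonicity we may assume that $p_i=\overline p_c$ on block $c$.

(a) Suppose that the active coordinates are covered by at most $K$ pairs $\{i,i+1\}$, and let $T$ be the union of these pairs. The product $q(t)$ of the corresponding factors $(t-i)(t-i-1)$ has degree at most $2K\le m-1$. It vanishes on $T$ and is positive at all other integers. If $x\in C(S)$, $x'\ge0$ and $M_mx'=M_mx$, then
\[
\sum_iq(i)x'_i=\sum_iq(i)x_i=0 .
\]
So $x'$ is supported in $T$. The at most $2K$ columns indexed by $T\cap\mathcal N$ are linearly independent, and therefore $x'=x$.

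It remains to cover the active coordinates of block $c$ by $k_c$ pairs. This is always possible if $2k_c\ge n_c$. Otherwise, scan the block from left to right. On meeting an active coordinate $i$, open the pair $\{i,i+1\}$ and skip $i+1$. The inspected coordinates form independent trials with success probability $\overline p_c$, which we extend to an infinite sequence. If a pair number $k_c+1$ is opened, then the earlier pairs occupy $2k_c$ positions of the block. At most $n_c-2k_c-1$ failures have then occurred, so more than $k_c$ successes precede the $(n_c-2k_c)$-th failure. This has probability $\Pr(G(n_c,k_c,\overline p_c)>k_c)$. Independence across blocks gives (a).

(b) We measure the blocks separately. If $2k_c\ge n_c$, we read every coordinate of the block. Otherwise write $N=n_c$ and $k=k_c$, and let $\Sigma$ be the sphere of Fact \ref{fact-nz}. The closed set $\bigcup_{T\in\Sigma}C(T)\subseteq\R^N$ is the infinite cone over a $(2k-1)$-sphere, so it is homeomorphic to $\R^{2k}$. By the Tietze theorem, such a homeomorphism extends to a continuous $f:\R^N\to\R^{2k}$. Taking the inverse homeomorphism as $g$, we recover every pattern in $\Sigma$.

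Write $\operatorname{Hilb}_\Sigma(z)=h^\Sigma(z)/(1-z)^{2k}$. The coefficients of $h^\Sigma$ form the $h$-vector of a simplicial sphere, which is nonnegative \citep{stanley}. Since $\Sigma$ contains all patterns of size at most $k$, the series $\operatorname{Hilb}_\Sigma$ and $H^N$ agree up to degree $k$. Hence so do $h^\Sigma$ and $h_{N,k}$. By \eqref{eq-hilb} and \eqref{eq-G}, the block is recovered with probability
\[
\frac{h^\Sigma(\tau_c)}{h_{N,k}(\tau_c)}\ge\Pr\bigl(G(N,k,\overline p_c)\le k\bigr).
\]
Multiplying over the blocks gives (b).
\end{pf}

\begin{pf}{Lemma \ref{lem-vk}}
Variables from blocks with $k_c=0$ do not appear in degree $\bk$. We discard those blocks and assume that all $k_c\ge1$. Order $V$ linearly so that $V_1<\dots<V_s$. The \emph{type} of a set $A\subseteq V$ is the vector $(|A\cap V_c|)_c$. Put
\[
z_A=\prod_{v\in A}z_v,\qquad D(A)=\prod_c\ \prod_{\substack{u,v\in A\cap V_c\\u<v}}(t_v-t_u).
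\]
Signs play no role, since $\F$ has characteristic two.

Let $\mathcal L$ be the space of linear functionals on the degree-$\bk$ part of $\F[z_v:v\in V]/(\Theta)$. For $\Phi\in\mathcal L$ and $A$ of type $\bk$, write $\Phi(A)=\Phi(z_A)$. By hypothesis there is a nonzero $\Phi_0\in\mathcal L$ with $\Phi_0(A)=0$ for all $A\notin\Delta$.

\emph{Step 1: a functional in $\mathcal L$ is determined by its values on sets.} Take a monomial of degree $\bk$ that is divisible by $z_v^2$, with $v\in V_c$. Let $U$ be its support within $V_c$, so that $|U|\le k_c$. Choose a polynomial $P$ of degree less than $k_c$ with $P(t_v)=1$ and $P(t_u)=0$ for $u\in U\setminus\{v\}$. Modulo $\Theta$ we have $z_v=\sum_{u\in V_c\setminus U}P(t_u)z_u$. Substituting this for one factor $z_v$ gives a combination of monomials with larger support. Repeating the substitution shows that the squarefree monomials span the degree-$\bk$ part.

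\emph{Step 2: a spanning set for $\mathcal L$.} Let $Z\subseteq V$ have type $(2k_c+1)_c$. Define $\lambda^Z\in\F^V$ by
\[
\lambda^Z_v=\prod_{u\in(Z\cap V_c)\setminus\{v\}}\frac1{t_v-t_u}\quad\text{for }v\in Z\cap V_c,\qquad\lambda^Z_v=0\quad\text{for }v\notin Z .
\]
By Lagrange interpolation, all forms in $\Theta$ vanish at $\lambda^Z$. Evaluation at $\lambda^Z$ is therefore an element $\Phi_Z$ of $\mathcal L$. We claim that these elements span $\mathcal L$.

The space $\mathcal L$ is a tensor product over the blocks, so it suffices to treat one block, with parameter $k$. Let $W\subseteq\F^V$ be the common kernel of $\Theta$. Since $\mathcal L\ne0$, we have $|V|>2k$ and $\dim W=|V|-2k$. We must show that a form $F$ of degree $k$ on $W$ that vanishes at every $\lambda^Z$ is zero. If $|V|=2k+1$, then $\lambda^V$ spans $W$ and we are done. If $|V|>2k+1$, induction shows that $F$ vanishes on each hyperplane $W\cap\{z_v=0\}$. These hyperplanes are distinct, because for $u\neq v$ some $Z$ contains $u$ but not $v$. There are more than $k$ of them, so $F=0$.

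\emph{Step 3: cycles.} Let $X_0$ be the deleted join of the full simplex on $V$. Its simplices are the ordered pairs $(A,B)$ of disjoint subsets of $V$. Its points are the pairs $(a,b)$ of vectors in $\R_+^V$ with disjoint supports and $\|a\|_1+\|b\|_1=1$. For $\Phi,\Psi\in\mathcal L$, define a chain of dimension $2K-1$ by
\[
w_{\Phi,\Psi}=\sum_{(A,B)}\Phi(A)\,\Psi(B)\,D(A\cup B)\cdot(A,B),
\]
where $A$ and $B$ run over disjoint sets of type $\bk$.

This chain is a cycle. Indeed, consider a face $(A',B)$ in which $A'$ lacks one element of block $c$. The polynomial $P(t)=\prod_{u\in(A'\cup B)\cap V_c}(t-t_u)$ has degree $2k_c-1$, and $P(t_v)=0$ for $v\in(A'\cup B)\cap V_c$. The coefficient of $(A',B)$ in the boundary is thus
\[
\Psi(B)\,D(A'\cup B)\ \Phi\Bigl(z_{A'}\sum_{v\in V_c}P(t_v)z_v\Bigr).
\]
This is zero, because the inner sum is a linear combination of the forms $\theta_{c,e}$. Faces of the form $(A,B')$ are handled in the same way.

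\emph{Step 4: an additive quadratic form.} The swap $(A,B)\mapsto(B,A)$ acts freely on $X_0$ and preserves the order that $V$ induces on each simplex. The quotient $Y_0$ is therefore a $\Delta$-complex. Let $\alpha$ be the $1$-cochain on $Y_0$ that equals $1$ on edges with one end in $A$ and the other in $B$, and $0$ on all other edges. It is a cocycle representing the class of the double cover $X_0\to Y_0$, and its pullback to $X_0$ is a coboundary. By the cup product formula \citep[Section 3.2]{hatcher}, $\alpha^{2K-1}$ equals $1$ exactly on the simplices in which the elements of $A$ and $B$ alternate.

For $T$ of type $2\bk$, let $T^o$ and $T^e$ consist of its elements in odd and in even positions. Both have type $\bk$, since each $|T\cap V_c|$ is even. Define
\[
\beta(\Phi,\Psi)=\sum_{T\text{ of type }2\bk}\Phi(T^o)\,\Psi(T^e)\,D(T),\qquad Q(\Phi)=\beta(\Phi,\Phi).
\]
The pullback of $\alpha^{2K-1}$ is a coboundary, so it vanishes on the cycle $w_{\Phi,\Psi}$. That is, $\beta(\Phi,\Psi)+\beta(\Psi,\Phi)=0$. Consequently,
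\begin{equation}\label{eq-add}
Q\Bigl(\sum_Z\mu_Z\Phi_Z\Bigr)=\sum_Z\mu_Z^2\,Q(\Phi_Z)\qquad\text{for all }\mu_Z\in\F .
\end{equation}

\emph{Step 5: $Q(\Phi)\neq0$ whenever $\Phi\neq0$.} For $A$ of type $\bk$, let $\partial_A=\prod_{v\in A}\partial/\partial t_v$. We show that
\begin{equation}\label{eq-der}
\partial_AQ(\Phi)=D(A)^4\,\Phi(A)^2\qquad\text{for all }\Phi\in\mathcal L .
\end{equation}
Derivatives commute with multiplication by squares, and squaring is additive. By \eqref{eq-add} and Step 2, it suffices to prove \eqref{eq-der} for $\Phi=\Phi_Z$. Both sides then factor over the blocks, so we may again assume that there is one block, with parameter $k$.

We have $\prod_{v\in Z}\lambda^Z_v=D(Z)^{-2}$, and $D(Z\setminus\{u\})=\lambda^Z_uD(Z)$ for $u\in Z$. Each of the $2k+1$ sets $T=Z\setminus\{u\}$ therefore contributes $1/D(Z)$ to $Q(\Phi_Z)$, and no other set contributes. Hence $Q(\Phi_Z)=D(Z)/D(Z)^2$.

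If $A\not\subseteq Z$, both sides of \eqref{eq-der} vanish. If $A\subseteq Z$, write $D(Z)=\det(t_v^{\,e})_{v\in Z,\,0\le e\le2k}$. The operator $\partial_A$ replaces the row of each $v\in A$ by
\[
(0,\,1,\,0,\,t_v^2,\,0,\,\dots,\,t_v^{2k-2},\,0).
\]
These $k$ rows are supported on the $k$ columns with $e$ odd. The determinant thus splits into two Vandermonde determinants in the squared variables, which gives $\partial_AD(Z)=D(A)^2D(Z\setminus A)^2$. Put $\Pi=\prod_{v\in A,\,u\in Z\setminus A}(t_v-t_u)$. Then $D(Z)=D(A)D(Z\setminus A)\,\Pi$, so $\partial_AQ(\Phi_Z)=\Pi^{-2}$. Since $\Phi_Z(A)=D(A)^{-2}\Pi^{-1}$, this proves \eqref{eq-der}.

By Step 1, a nonzero $\Phi$ has $\Phi(A)\ne0$ for some $A$. Then $Q(\Phi)\neq0$ by \eqref{eq-der}.

\emph{Step 6: a coincidence.} Let $X\subseteq X_0$ consist of the simplices $(A,B)$ with $A,B\in\Delta$, and let $Y\subseteq Y_0$ be its quotient. The cycle $w_{\Phi_0,\Phi_0}$ is supported on $X$ and is invariant under the swap. It is therefore the image of a chain $\bar w$ on $Y$ under the transfer, which sends a simplex to the sum of its two lifts. The transfer is an injective chain map, so $\bar w$ is a cycle. Moreover,
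\[
\langle\alpha^{2K-1},\bar w\rangle=Q(\Phi_0)\neq0 .
\]
Thus $[\alpha]^{2K-1}\neq0$ in the cohomology of $Y$ with coefficients in $\F$, and hence also with coefficients in $\F_2$.

A point $(a,b)\in X$ determines two signals, $x_i=a_{(i,+)}-a_{(i,-)}$ and $x_i'=b_{(i,+)}-b_{(i,-)}$, where the negative terms are absent in the nonnegative case. Their patterns are disjoint members of $\Delta$. So $x_ix_i'\le0$ for every $i$, and $\|x-x'\|_1=\|x\|_1+\|x'\|_1=1$.

If $f(x)\neq f(x')$ at every point of $X$, then
\[
(a,b)\longmapsto\frac{f(x)-f(x')}{\|f(x)-f(x')\|_2}
\]
is a continuous map from $X$ to the unit sphere of $\R^{2K-1}$ that carries the swap to the antipodal map. The class $[\alpha]$ on $Y$ is then pulled back from $\R P^{2K-2}$, which forces $[\alpha]^{2K-1}=0$. This contradiction proves the lemma.
\end{pf}

\begin{pf}{Proposition \ref{prop-bound}}
Take a design with $m\le2K-1$ measurements, and pad $f$ with zeros so that $m=2K-1$. Let $\Delta=\Delta(f,g)$, which we may assume is nonempty. The map $f$ is injective on the signals with patterns in $\Delta$. By Lemma \ref{lem-vk}, the algebra $\mathcal A=\F[\Delta]/(\Theta)$ vanishes in degree $\bk$. It is generated by the variables $z_v$, so it vanishes in every degree $\mathbf j\ge\bk$, where the inequality is coordinatewise.

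Let $\Delta_0$ be the complex of all patterns. The ring $\F[\Delta_0]$ is a tensor product over the blocks. Its $c$-th factor is a polynomial ring in $n_c$ variables in the nonnegative case. In the signed case it is the complete intersection defined by $z_{(i,+)}z_{(i,-)}=0$ for $i\in\mathcal N_c$. In either case it is Cohen--Macaulay of dimension $n_c$, with Hilbert series $H^{n_c}$. The forms $\sum_{v\in V_c}t_v^{\,e}z_v$ with $0\le e<n_c$ restrict to an invertible Vandermonde system on each maximal pattern of the block. They are therefore a system of parameters, and hence a regular sequence. It follows that $\F[\Delta_0]/(\Theta)$ has Hilbert series $\prod_ch_{n_c,k_c}(y_c)$. Denote its coefficients by $h_{\mathbf j}$. Since $\mathcal A$ is a quotient of this algebra, $\dim\mathcal A_{\mathbf j}\le h_{\mathbf j}$.

Homogeneous lifts of a basis of $\mathcal A$ generate $\F[\Delta]$ as a module over the polynomial ring $\F[\Theta]$. Hence, coefficient by coefficient,
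\[
\operatorname{Hilb}_\Delta(y_1,\dots,y_s)\ \le\ \frac{\sum_{\mathbf j\not\ge\bk}h_{\mathbf j}\prod_cy_c^{\,j_c}}{\prod_c(1-y_c)^{2k_c}} .
\]
By monotonicity we may assume that $p_i=\underline p_c$ on block $c$. Evaluating at $y_c=\tau_c$ and using \eqref{eq-hilb} gives
\[
\Pr(S\in\Delta)\le\frac{\sum_{\mathbf j\not\ge\bk}h_{\mathbf j}\prod_c\tau_c^{\,j_c}}{\prod_ch_{n_c,k_c}(\tau_c)}
=1-\prod_c\Pr\bigl(G(n_c,k_c,\underline p_c)\ge k_c\bigr).
\]
\end{pf}

\begin{pf}{Lemma \ref{lem-tail}}
Let $r(z)=2z/(1+z)$ in the nonnegative case and $r(z)=4z/(1+z)^2$ in the signed case. Then $r$ increases from $0$ to $1$ on $[0,1]$, and $r(\tau)=\rho(p)$. For $\Lambda(z)=\ln h_{N,k}(z)-k\ln z$, differentiation gives, in both cases,
\begin{equation}\label{eq-Lambda}
\Lambda'(z)=\bigl(Nr(z)-2k\bigr)\,\frac{1+z}{2z(1-z)} .
\end{equation}
The last factor is at least $r'(z)$ on $(0,1)$. In the nonnegative case this holds because the factor is at least $2$ and $r'\le2$. In the signed case it is equivalent to $(1+z)^4\ge8z(1-z)^2$, which follows from $(1+z)^4-8z\ge1-4z+6z^2>0$.

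Let $z_0\in(0,1)$ solve $Nr(z_0)=2k$. Whichever of $z_0$ and $\tau$ is larger,
\[
\Lambda(\tau)-\Lambda(z_0)\ge\int_{z_0}^{\tau}\bigl(Nr(z)-2k\bigr)r'(z)\,dz=\frac{u^2}{2N}.
\]
By \eqref{eq-G}, $\mathbb E\,(z_0/\tau)^{G-k}=e^{\Lambda(z_0)-\Lambda(\tau)}$. If $u\ge0$, then $z_0\le\tau$ and this expectation is at least $\Pr(G\le k)$. If $u\le0$, then $z_0\ge\tau$ and it is at least $\Pr(G\ge k)$.
\end{pf}

\begin{pf}{Theorem \ref{th-main}}
Let $L=\lceil n^{2/3}\rceil$, and split $\mathcal N$ into $s=\lceil n/L\rceil$ intervals of length at most $L$. Put $u=2\sqrt{L\ln n}$, so that $s\,e^{-u^2/(2L)}=s/n^2\le1/n$. From $L\le2n^{2/3}$, $s\le2n^{1/3}$ and $n\ge3$ we get
\begin{equation}\label{eq-err}
L+s(u+3)\le\bigl(2+4\sqrt2+6\cdot3^{-1/3}\bigr)n^{2/3}\sqrt{\ln n}\le E_n .
\end{equation}
The function $\rho$ is increasing with values in $[0,1]$. So \eqref{eq-sort} gives $\sum_cn_c\bigl(\rho(\overline p_c)-\rho(\underline p_c)\bigr)\le L$, and hence
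\[
\sum_cn_c\rho(\overline p_c)\le R+L,\qquad\sum_cn_c\rho(\underline p_c)\ge R-L .
\]

(a) Take $k_c=\lceil(n_c\rho(\overline p_c)+u)/2\rceil$. Then $2K+1\le R+L+s(u+2)+1\le m$ by \eqref{eq-err}. By Lemma \ref{lem-tail}, each factor of $\pi$ in Proposition \ref{prop-design} is at least $1-e^{-u^2/(2L)}$. Thus $\pi\ge1-1/n$. In the nonnegative case the signal is then the only feasible point of basis pursuit.

(b) Take $k_c=\max\{0,\lfloor(n_c\rho(\underline p_c)-u)/2\rfloor\}$. Then $2k_c<n_c$, and $2K\ge R-L-s(u+2)>m$ by \eqref{eq-err}. The factor of block $c$ in Proposition \ref{prop-bound} equals $1$ if $k_c=0$. Otherwise it is at least $1-e^{-u^2/(2L)}$ by Lemma \ref{lem-tail}. Thus $P^*(m)\le1/n$.
\end{pf}

\begin{pf}{Corollary \ref{cor-curve}}
For any complex $\Delta$, the fraction of patterns of size $j$ that lie in $\Delta$ is nonincreasing in $j$. This is because deleting a random element of a uniform pattern leaves a uniform pattern. Under a constant prior $p'$, the pattern is uniform given its size, and its size is $(p'+o(1))n$ with probability tending to one.

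If $\rho(\gamma\delta)<\delta$, apply Theorem \ref{th-main}(a) with $p'$ slightly above $\gamma\delta$. If $\rho(\gamma\delta)>\delta$, apply Theorem \ref{th-main}(b) with $p'$ slightly below $\gamma\delta$. Solving $\rho(\gamma\delta)=\delta$ gives $\gamma^*$. The statements about basis pursuit follow from Theorem \ref{th-main}(a) and Remark \ref{rmk-lp}.
\end{pf}

\begin{pf}{Corollary \ref{cor-window}}
Use one block, and put $k^-=\lfloor(m-1)/2\rfloor$ and $k^+=\lceil(m+1)/2\rceil$. For large $n$, Propositions \ref{prop-design} and \ref{prop-bound} give
\[
\Pr\bigl(G(n,k^-,p)\le k^-\bigr)\le P^*(m)\le\Pr\bigl(G(n,k^+,p)<k^+\bigr).
\]
In the nonnegative case the lower bound holds for basis pursuit with $M_m$.

Let $k$ be either $k^-$ or $k^+$. By \eqref{eq-G}, $G$ is a sum of $n-2k$ independent geometric variables with ratio $\tau$. In the signed case it also includes $n$ independent Bernoulli variables with mean $\tau/(1+\tau)$. So $G$ is asymptotically normal. By \eqref{eq-Lambda},
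\[
k-\mathbb EG=-\tau\Lambda'(\tau)=\frac{1+\tau}{2(1-\tau)}\bigl(y+o(1)\bigr)\sqrt n .
\]
The variance of $G$ is asymptotic to $np/(1-p^2)$ in the nonnegative case and to $np(2-p)/2$ in the signed case. In both cases $(k-\mathbb EG)/\sqrt{\operatorname{Var}G}\to y/\sigma$.
\end{pf}

\begin{pf}{Proposition \ref{prop-approx}}
Recovery implies approximation, so only the upper bounds on success need proof. The approximated patterns form a complex $\Delta$. If $x,x'$ were as in Lemma \ref{lem-vk}, the common output $\hat x=g(f(x))=g(f(x'))$ would satisfy
\[
1=\|x-x'\|_1\le\|x-\hat x\|_1+\|\hat x-x'\|_1\le\eta\bigl(\|x\|_1+\|x'\|_1\bigr)=\eta ,
\]
which is impossible. The absence of such a pair is the only property of the design used in the proof of Proposition \ref{prop-bound}. The other bounds follow from that proposition as before.
\end{pf}

\begin{pf}{Proposition \ref{prop-factor}}
Condition on $\omega$. If $R(\omega)\le m-E_n$, then Theorem \ref{th-main}(a) applies to the matrix $M_m$, which does not depend on $\omega$. If $R(\omega)\ge m+E_n$, then Theorem \ref{th-main}(b) applies to every design. Averaging over $\omega$ gives both claims.
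\end{pf}

\end{document}
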